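\documentclass{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\g}{{\mathrm g}}

\begin{document}

\title{The Symmetric Information Rate of a 1-D Granular Medium
from a Single Run}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the bit cells of a magnetic medium are about as small as its grains,
one written bit may take the place of the next. Mazumdar, Barg and Kashyap
described this effect by the grains channel, and bounded its capacity from
below by an explicit series for the symmetric information rate.

We give a short, self-contained proof of their theorem. One application of
the chain rule shows that the rate equals $I(\x;L)/\E[L]$, where $\x$ is the
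input and $L$ is the length of the first output run. The three constituents
of their formula are $\E[L]$, $H(L)$ and $H(L\mid\x)$, and each is found from
an elementary recursion.
\end{abstract}

\section{Introduction}

A magnetic medium is made of grains, each of which holds a single polarity.
At the densities envisaged by Wood et al.~\cite{WWKM}, a grain may cover
several bit cells, and the recording device does not know where the grains
begin. All the cells of a grain are then read back with the same value,
whatever was written in them.

Mazumdar, Barg and Kashyap \cite{MBK} studied a one-dimensional medium whose
grains have random lengths 1 or 2. They called the resulting channel the
\emph{grains channel}. It is a special case of the write channel of Iyengar,
Siegel and Wolf \cite{ISW}, for which further capacity bounds were obtained
by Nguyen and Armand \cite{NA}. The result that the authors of \cite{MBK}
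single out as a major contribution is their Theorem~16: a lower bound on
capacity through an exact formula for the \emph{symmetric information rate}
(SIR), the rate attained by independent uniform inputs.

The proof in \cite[Appendix~B]{MBK}, the only one we know of, evaluates two
entropy rates of a stationary hidden Markov process by separate limiting
arguments. The output entropy rate takes four lemmas, which follow the
posterior law of the hidden state along a run. The conditional entropy rate
is obtained from a second partition, this time of the past inputs.

In this paper, we work with the mutual information directly. We ask only
when the output first changes value. At that time, $L$, the channel starts
afresh, and this gives
\begin{equation}\label{eq:idea}
  \text{SIR}=\frac{H(L)-H(L\mid\x)}{\E[L]}.
\end{equation}
The right-hand side is already the formula of \cite{MBK}: the denominator is
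its factor $2(1+p)$, and the two entropies are its two series. The argument
needs no stationarity, no entropy rates and no posterior law of the state.

Section~II defines the channel and the run length $L$. In Section~III we
prove \eqref{eq:idea}, evaluate the two entropies, and deduce the theorem
(Theorem~\ref{thm:main} below). The Appendix puts the coefficients of the
series in closed form.

Several of the ideas have precedents. The fact that a change in the output
reveals the channel state is from \cite{MBK}, as is the repetition code that
gives rate $1/2$. Series for the entropy rate of a hidden Markov chain with
a state-revealing symbol appear in Han and Marcus \cite{HM}, and the entropy
rate of a renewal process is known to be the entropy of a gap divided by its
mean; see, e.g., \cite{MC}. Mitzenmacher \cite{Mit} expressed the capacity of
sticky channels as information per run over mean run length. There the input
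and output runs correspond one to one, which is not so here. Renewal theory
has also been applied to the mutual information of Poisson-type channels
\cite{GEK}. None of these results is assumed below. Our contribution is the
identity \eqref{eq:idea} for the grains channel and the proof built on it.

Logarithms are to base 2, $h$ is the binary entropy function, and $\x^n$
stands for $(x_1,\dots,x_n)$.

\section{The Grains Channel}

\subsection{Definitions}

Fix $p\in[0,1]$. Let $u_0,u_1,\dots$ be a binary Markov chain, independent
of the binary input $\x=(x_1,x_2,\dots)$, with
\[
  \Pr[u_i=1\mid u_{i-1}=0]=p,\qquad \Pr[u_i=1\mid u_{i-1}=1]=0 .
\]
The output is
\begin{equation}\label{eq:channel}
  y_i=x_{i-u_i},\qquad i\ge1 .
\end{equation}
Call cell $i$ a \emph{head} if $u_i=0$. Heads are the first cells of grains.
Thus the grains have independent lengths, equal to 2 with probability $p$
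and to 1 otherwise, and each grain stores the bit written at its head.

The initial state $s_0=(u_0,x_0)$ may have any distribution, and is
independent of $\x$. As in \cite{MBK}, the capacity and the SIR are
\begin{align*}
  C^\g(p)&=\lim_{n\to\infty}\frac1n\max I(\x^n;\y^n),\\
  R^\g(p)&=\lim_{n\to\infty}\frac1n\, I(\x^n;\y^n).
\end{align*}
In the first line the maximum is over all laws of $\x^n$ (see
\cite[Section~4.6]{Gal} for this notion of capacity). In the second, $\x$ is
i.i.d.\ uniform; the existence of this limit will be part of the proof.

\subsection{The First Run}

Until the proof of Theorem~\ref{thm:main}, the input is i.i.d.\ uniform and
$s_0=(0,0)$. That is, cell 0 is a head and stores $y_0=x_0=0$.

We will repeatedly \emph{restart} the channel at a head. Suppose we
condition on an event determined by $(\x^k,\bu^k)$, on which $u_k=0$ and
$x_k=c$. Then
\begin{equation}\label{eq:restart}
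  (x_{k+i}\oplus c,\ u_{k+i},\ y_{k+i}\oplus c)_{i\ge0}
\end{equation}
is independent of $(\x^k,\bu^k)$ and has the law of $(x_i,u_i,y_i)_{i\ge0}$.
Indeed, $\bu$ is Markov, the later inputs are still independent and uniform,
and the rule \eqref{eq:channel} commutes with complementing all bits.

Let $L$ be the first head at which a 1 is written:
\[
  L=\min\{i\ge1: u_i=0,\ x_i=1\}.
\]
Then $y_0=\dots=y_{L-1}=0$ and $y_L=1$, so $L$ is the length of the first
output run. Put $t_\ell=\Pr[L>\ell]$. We have $t_\ell>0$, since
$x_1=\dots=x_\ell=0$ forces $L>\ell$. Also $t_{2k}\le2^{-k}$, since cells
$1,\dots,2k$ contain at least $k$ heads. Hence $\E[L^2]$ and $H(L)$ are
finite.

\section{Lower Bound: The Symmetric Information Rate}

\subsection{Reduction to One Run}

Write $I_n=I(\x^n;\y^n)$, with $I_n=0$ for $n\le0$.

\begin{proposition}\label{prop:run}
$\displaystyle\lim_{n\to\infty}\frac{I_n}{n}=\frac{I(\x;L)}{\E[L]}$.
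\end{proposition}
\begin{IEEEproof}
The variable $L_n=\min(L,n+1)$ is a function of $\y^n$, so the chain rule
gives
\[
  I_n=I(\x^n;L_n)+I(\x^n;\y^n\mid L_n).
\]
The first term equals $I(\x;L_n)$, because the inputs after time $n$ are
independent of $(\x^n,L_n)$. Consider the second term. Given $L>n$, the
output $\y^n$ is constant and contributes nothing. Given $L=\ell\le n$, the
prefix $\y^\ell$ is constant and the channel restarts at $\ell$, so the
contribution is $I_{n-\ell}$. Therefore
\begin{equation}\label{eq:renewal}
  I(\x;L_n)=\E[I_n-I_{n-L}].
\end{equation}
Summing \eqref{eq:renewal} and telescoping, we get
\begin{equation}\label{eq:sum}
  \sum_{k=1}^n I(\x;L_k)=\E[I_n+I_{n-1}+\dots+I_{n-L+1}].
\end{equation}
One more input bit and one more output bit change the mutual information by
at most 2. So the right-hand side of \eqref{eq:sum} is within $\E[L^2]$ of
$I_n\E[L]$. The terms on the left tend to $I(\x;L)$, since
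\[
  0\le I(\x;L)-I(\x;L_k)\le H(L)-H(L_k)\to0 .
\]
Now divide \eqref{eq:sum} by $n$.
\end{IEEEproof}

\subsection{The Two Entropies}

For $j\ge2$, define $\beta_j=\Pr[L=j-1\mid L\ge j-1]$, so that
$1-\beta_j=t_{j-1}/t_{j-2}$.

\begin{proposition}\label{prop:HL}
We have $\E[L]=2(1+p)$ and
\begin{equation}\label{eq:HL}
  H(L)=\sum_{j=2}^\infty h(\beta_j)\prod_{k=2}^{j-1}(1-\beta_k).
\end{equation}
Moreover,
\begin{equation}\label{eq:rec}
  \beta_2=\frac{1-p}{2},\qquad
  \beta_j=\frac{1-(1+p)\beta_{j-1}}{2(1-\beta_{j-1})}\quad(j\ge3).
\end{equation}
\end{proposition}
\begin{IEEEproof}
The first head after cell 0 is cell 1 with probability $1-p$, and cell 2
otherwise. With probability $1/2$ a 1 is written there and the run ends. If
not, we restart there. Hence $\E[L]=1+p+\frac12\E[L]$. For the same reason
$t_0=1$, $t_1=(1+p)/2$, and
\begin{equation}\label{eq:t}
  t_\ell=\frac{1-p}{2}\,t_{\ell-1}+\frac p2\,t_{\ell-2}\qquad(\ell\ge2).
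\end{equation}
Thus $\beta_2=(1-p)/2$. Taking $\ell=j-1$ in \eqref{eq:t} and dividing by
$t_{j-2}$ gives $1-\beta_j=\frac{1-p}2+\frac{p}{2(1-\beta_{j-1})}$, which is
\eqref{eq:rec}.

Finally, $L$ is determined by the answers to the questions ``is $L=j-1$?''
for $j=2,3,\dots$. The chain rule gives
$H(L)=\sum_{j\ge2}t_{j-2}\,h(\beta_j)$, and
$t_{j-2}=\prod_{k=2}^{j-1}(1-\beta_k)$.
\end{IEEEproof}

\begin{proposition}\label{prop:HLx}
We have
\begin{equation}\label{eq:HLx}
  H(L\mid\x)=\sum_{j=2}^\infty\frac{2+p}{2^j}\,
  h\Big(\frac{1-(-p)^j}{1+p}\Big).
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $q_m=\Pr[u_m=0]$. From $q_0=1$ and $q_m=1-pq_{m-1}$ we obtain
$q_m=\frac{1-(-p)^{m+1}}{1+p}$. Let $M$ be the position of the first 1 in
$\x$. It is independent of $\bu$, and $\Pr[M=m]=2^{-m}$.

If $u_M=0$, then $L=M$. If $u_M=1$, then $M+1$ is a head. In that case
either $x_{M+1}=1$ and $L=M+1$, or $x_{M+1}=0$ and we restart at $M+1$. The
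probability of this restart is
\[
  r=\frac12\sum_{m\ge1}2^{-m}(1-q_m)=\frac{p}{2+p}.
\]
Given $\x$ and $u_M$, the value of $L$ is known unless the restart occurs.
When it does, $\x^{M+1}=0\cdots010$, and $L-M-1$ is the first run length of
the restarted channel. Hence $H(L\mid\x,u_M)=r\,H(L\mid\x)$. Since $u_M$ is
a function of $(\x,L)$, it follows that
\begin{align*}
  H(L\mid\x)&=H(u_M\mid\x)+H(L\mid\x,u_M)\\
  &=\sum_{m\ge1}2^{-m}h(q_m)+\frac{p}{2+p}\,H(L\mid\x).
\end{align*}
Solve for $H(L\mid\x)$, which is finite, and put $j=m+1$.
\end{IEEEproof}

\subsection{The Capacity Bound}

\begin{theorem}[{\cite[Theorem~16]{MBK}}]\label{thm:main}
For every $p\in[0,1]$ and every distribution of the initial state,
$C^\g(p)\ge\max(1/2,R^\g(p))$, and
\begin{multline*}
  R^\g(p)=\frac1{2(1+p)}\sum_{j=2}^\infty
  \biggl\{h(\beta_j)\prod_{k=2}^{j-1}(1-\beta_k)\\
  -\frac{2+p}{2^j}\,h\Big(\frac{1-(-p)^j}{1+p}\Big)\biggr\},
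\end{multline*}
where $\beta_j$ is given by \eqref{eq:rec} or, equivalently, by
\eqref{eq:closed} in the Appendix.
\end{theorem}
\begin{IEEEproof}
For $s_0=(0,0)$, the formula follows from
Propositions~\ref{prop:run}--\ref{prop:HLx}, since
$I(\x;L)=H(L)-H(L\mid\x)$. For $s_0=(0,1)$, complementing all bits shows
that the mutual information is again $I_n$. If $u_0=1$, then $y_1=x_1$ and
the channel restarts at cell 1, so it is $1+I_{n-1}$. For a random initial
state, conditioning on $s_0$ changes the mutual information by at most
$H(s_0)\le2$. The limit is therefore the same in all cases.

The inequality $C^\g(p)\ge R^\g(p)$ holds by definition. To see that
$C^\g(p)\ge1/2$, write independent uniform bits twice each, so that
$x_{2k-1}=x_{2k}$. By \eqref{eq:channel}, $y_{2k}=x_{2k}$ for all $k$, and
hence $I(\x^n;\y^n)\ge\lfloor n/2\rfloor$.
\end{IEEEproof}

\medskip
\emph{Remark:} The proof of Proposition~\ref{prop:run} uses only the restart
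property \eqref{eq:restart} and the exponential tail of $L$. Both hold
whenever the grain lengths are i.i.d.\ and bounded, and each grain stores
the bit written at its head. If the mean grain length is $\mu$, then
$\E[L]=\mu+\frac12\E[L]$, so the SIR of such a medium is $I(\x;L)/(2\mu)$.

\section*{Appendix: Closed Form of $\beta_j$}

Put $B=\sqrt{p^2+6p+1}$, $\lambda_\pm=(1-p\pm B)/4$ and $c_\pm=3+p\pm B$.
The numbers $\lambda_\pm$ are the characteristic roots of \eqref{eq:t}, so
$w_j=c_+\lambda_+^j-c_-\lambda_-^j$ satisfies that recurrence. Since
$c_\pm(1-\lambda_\pm)=c_+c_-/4=2$, we have
\[
  w_j-w_{j+1}=2(\lambda_+^j-\lambda_-^j).
\]
In particular $w_1=w_0=2B$, and the recurrence then gives $w_2=B$ and
$w_3=B(1+p)/2$. Thus $w_j=Bt_{j-2}$ for all $j\ge2$, and
\begin{equation}\label{eq:closed}
  \beta_j=\frac{w_j-w_{j+1}}{w_j}
  =\frac{2(\lambda_+^j-\lambda_-^j)}
        {(3+p+B)\lambda_+^j-(3+p-B)\lambda_-^j}.
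\end{equation}
For $p>0$, multiplying the numerator and denominator by $(-4/p)^j$ replaces
$\lambda_\pm$ by $\vartheta_\mp=1-(1\pm B)/p$. This is the form given in
\cite{MBK}.

\end{document}
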